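\documentclass{amsart}
\usepackage{amsmath,amssymb,amscd}

\newcommand{\Et}{\mathrm{Et}\,}
\newcommand{\hEt}{\hat{\mathrm{Et}}\,}
\newcommand{\chEt}{\mathrm{c}\hat{\mathrm{Et}}\,}
\newcommand{\hSh}{\hat{\mathcal S}}
\newcommand{\Mh}{{\mathcal M}}
\newcommand{\HRR}{\mathrm{HRR}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\cosk}{\mathrm{cosk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\ok}{\bar{k}}
\newcommand{\oX}{\bar{X}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Galois homotopy orbits of profinite \'etale types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quick proved that the profinite \'etale topological type of a geometrically connected variety is the homotopy orbit space of the Galois action on a continuous model of its geometric \'etale type. We give an elementary proof, which writes down a homotopy inverse and applies to every locally noetherian scheme over a field. It rests on the formal properties of rigid hypercoverings that enter the definition of the \'etale topological type. It needs no results on \'etale cohomology or \'etale fundamental groups, no spectral sequences and no model structure.
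\end{abstract}
\maketitle

\section{Introduction}

Write $\hSh$ for the category of simplicial profinite sets, whose objects are called profinite spaces. By completing Friedlander's \'etale topological type \cite{fried}, one attaches a profinite space $\hEt X$ to each locally noetherian scheme $X$, see \cite{profinhom}. Suppose that $X$ is defined over a field $k$ with separable closure $\ok$ and Galois group $G_k=\Gal(\ok/k)$. As a model for the \'etale type of $\oX=X\otimes_k\ok$ on which $G_k$ acts continuously, Quick \cite{quick} introduced
$$\chEt\oX:=\lim_L\hEt X_L.$$
Here $L$ runs through the finite Galois extensions of $k$ in $\ok$, and $X_L=X\otimes_kL$. The projections $X_L\to X$ induce a $G_k$-invariant map $q:\chEt\oX\to\hEt X$, and hence a canonical map $\varphi([p,e])=q(p)$ on the homotopy orbit space.

Extending a theorem of Cox \cite{cox} on real varieties, Quick showed that $\varphi$ is a weak equivalence if $X$ is a geometrically connected variety \cite[Theorems 1.1 and 3.5]{quick}. Our aim is a short proof of this result. The argument gives the following stronger statement.

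\begin{theorem}\label{mainintro}
For every field $k$ and every locally noetherian $k$-scheme $X$, the canonical map
$$\varphi:(\lim_L\hEt X_L)\times_{G_k}EG_k\longrightarrow\hEt X$$
is a simplicial homotopy equivalence over $\hEt X$. In particular, it is a weak equivalence of profinite spaces.
\end{theorem}

The reason is that $q$ is a principal $G_k$-fibration in the strict sense. In each degree it is just the projection $(\hEt X)_n\times G_k\to(\hEt X)_n$. For such a map, a homotopy inverse of $\varphi$ is given by a formula, which we recall in Section 2. In Section 3 we establish the product decomposition. The product of the Galois translates of a rigid hypercovering of $X_L$ carries an action of $\Gal(L/k)$. Its components are labelled by geometric points, so the group permutes them freely. The quotient is then a rigid hypercovering of $X$, and these quotients are cofinal.

Let us compare this with earlier work. The proof in \cite{quick} checks the invariants one at a time. It uses Grothendieck's exact sequence of fundamental groups, the comparison of the cohomology of $\hEt X$ with \'etale cohomology, the compatibility of both invariants with the limit over $L$, and an identification of the Hochschild--Serre spectral sequence with a profinite Serre spectral sequence. The idea that a principal fibration lies behind the theorem is already expressed there, in a form that holds up to homotopy for $\hEt\oX\to\hEt X$. Chough generalized the theorem by means of relative \'etale homotopy types, see \cite{chough} and the account in \cite[\S 0.2]{hhw}. Haine, Holzschuh and Wolf \cite{hhw} obtained an $\infty$-categorical version for all quasi-compact and quasi-separated $k$-schemes. They use the exodromy description of the \'etale homotopy type \cite{bgh} and Lurie's theory of profinite group actions \cite[Theorem E.6.5.1]{sag}.

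The closest predecessor of our argument is \cite[Lemma 2.1]{ss}. There Schmidt and Stix show that a finite \'etale map induces a covering of pro-spaces, and a torsor in the Galois case. They apply this to the system of the $X_L$ in the proof of \cite[Proposition 2.3]{ss}. Thus the finite level statement, Proposition \ref{finite} below, is in substance theirs. They argue with two cofinality assertions, one obtained by recursion on the simplicial degree and one from the splitting of coverings over strict henselizations. We replace both by the standard device of taking a product over a finite orbit, and we give the proof in full. The geometric points then supply trivializations which visibly survive profinite completion and the limit over $L$. This leaves no homotopical comparison to be made. The formula of Section 2 is the classical one for free actions.

\section{Homotopy theory of free actions}

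\subsection{Profinite spaces}
We follow the conventions of \cite{morel} and \cite{profinhom}. The completion $A\mapsto\hat A$ is the left adjoint of the forgetful functor from profinite sets to sets, and it is applied to simplicial sets degree by degree. As a left adjoint it preserves finite disjoint unions. So for every finite set $\Gamma$ we have, naturally in $A$,
\begin{equation}\label{completion}
\widehat{A\times\Gamma}=\hat A\times\Gamma.
\end{equation}

A covering in $\hSh$ is a map along which simplices lift uniquely once a lift of one vertex is given. The group $\pi_1(E,x)$ is the profinite automorphism group of the fibre functor at $x$ on finite coverings of $E$. A map $\varphi:E\to B$ is a \emph{weak equivalence} if it induces isomorphisms on $\pi_0$, on $\pi_1$ at every vertex, and on continuous cohomology $H^*(B;\Mh)\to H^*(E;\varphi^*\Mh)$ for every local system $\Mh$ of finite abelian groups on $B$.

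We call $\varphi$ a \emph{simplicial homotopy equivalence over $B$} if there are maps $s:B\to E$ and $h:E\times\Delta[1]\to E$ in $\hSh$ such that $\varphi s=\id$, $h$ is a homotopy from $s\varphi$ to $\id$, and $\varphi h=\varphi\circ\pr$. The following fact is standard.

\begin{lemma}\label{homotopy}
A simplicial homotopy equivalence over $B$ is a weak equivalence.
\end{lemma}
\begin{proof}
Homotopic maps agree on $\pi_0$, so $\pi_0(s)$ is inverse to $\pi_0(\varphi)$. For a finite covering $C$ of $E$, unique lifting in the direction of $\Delta[1]$ identifies the restrictions of $h^*C$ to the two ends, naturally in $C$. So $s^*$ and $\varphi^*$ are inverse equivalences between the categories of finite coverings. Since $\varphi^*$ commutes with the fibre functors, $\varphi$ induces isomorphisms on $\pi_1$.

Finally, $h^*\varphi^*\Mh=\pr^*\varphi^*\Mh$. Hence the usual prism operator of $h$ is defined on continuous cochains with coefficients in $\varphi^*\Mh$, where it is a chain homotopy between $\varphi^*s^*$ and the identity. Also $s^*\varphi^*=\id$.
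\end{proof}

\subsection{Homotopy orbits}
Let $G$ be a profinite group. A profinite $G$-space is a profinite space with a $G$-action which is continuous in each degree. An example is $EG$, where $(EG)_n=G^{n+1}$, faces and degeneracies omit and repeat coordinates, and $G$ acts by left translation. The homotopy orbit space $P\times_GEG$ of a profinite $G$-space $P$ is the quotient of $P\times EG$ by the diagonal action.

\begin{prop}\label{orbits}
Let $P$ be a profinite $G$-space and $q:P\to B$ a $G$-invariant map in $\hSh$. Assume that for each $n$ there is an equivariant map $t_n:P_n\to G$ such that $(q,t_n):P_n\to B_n\times G$ is a homeomorphism. Then
$$\varphi:P\times_GEG\longrightarrow B,\qquad [p,e]\mapsto q(p),$$
is a simplicial homotopy equivalence over $B$.
\end{prop}

No compatibility of the $t_n$ with faces or degeneracies is required.

\begin{proof}
The hypothesis gives $B=P/G$. Denote the vertices of $p\in P_n$ by $p_0,\dots,p_n$, and regard an $n$-simplex of $\Delta[1]$ as a monotone map $a:[n]\to[1]$. Put
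\begin{align*}
s(q(p))&=[p,(t_0(p_0),\dots,t_0(p_n))],\\
h([p,(g_0,\dots,g_n)],a)&=[p,(g'_0,\dots,g'_n)],\qquad
g'_i=\begin{cases}t_0(p_i)&\text{if }a(i)=0,\\ g_i&\text{if }a(i)=1.\end{cases}
\end{align*}
These maps are well defined and continuous, because $t_0$ is equivariant and continuous. They are simplicial, because the $i$th coordinate in $EG$ is computed from the $i$th vertices of the arguments by a rule independent of $i$ and $n$. The formulas show that $\varphi s=\id$, that $h$ goes from $s\varphi$ to $\id$, and that $\varphi h=\varphi\circ\pr$.
\end{proof}

\section{Galois actions on rigid hypercoverings}

\subsection{The \'etale topological type}
We recall the construction from \cite[\S 4]{fried}; a detailed account is in \cite[\S\S 5--6]{isaksen}. All schemes are locally noetherian, so their connected components are open. As usual, geometric points take values in a fixed, sufficiently large algebraically closed field $\Omega$, and $Z(\Omega)$ is the set of geometric points of $Z$. If $Z'\to Z$ is a torsor under a finite group $\Gamma$, then $\Gamma$ acts freely on $Z'(\Omega)$ with orbit set $Z(\Omega)$.

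For a simplicial $X$-scheme $U$, put $M_0U=X$ and $M_nU=(\cosk^X_{n-1}U)_n$ for $n>0$. This is a finite limit, in the category of $X$-schemes, of the $U_i$ with $i<n$.

\begin{defn}\label{rigid}
A \emph{rigid hypercovering} of $X$ is a simplicial $X$-scheme $U$ with sets of \emph{marked points} $m(U_n)\subset U_n(\Omega)$, preserved by the degeneracies, such that for all $n\geq0$:
\begin{enumerate}
\item[(a)] the map $U_n\to M_nU$ is \'etale and separated;
\item[(b)] both maps $M_nU(\Omega)\leftarrow m(U_n)\to\pi_0U_n$ are bijective.
\end{enumerate}
If $V$ is a rigid hypercovering of $Y$, a \emph{rigid map} $V\to U$ over $f:Y\to X$ is a simplicial map over $f$ which preserves marked points.
\end{defn}

In other words, $U_n$ is a disjoint union of connected separated \'etale neighbourhoods, one for each geometric point of $M_nU$. The condition on degeneracies is often left implicit. The rigid hypercoverings of $X$ and the rigid maps over $\id_X$ form a nonempty category $\HRR(X)$. We say that $U'$ \emph{refines} $U$ if there is a morphism $U'\to U$.

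The definition of the \'etale topological type is based on three facts, see \cite[\S 4]{fried} and \cite[\S 6]{isaksen}. They are all that we will use.
\begin{enumerate}
\item[(R1)] For given $V$, $U$ and $f$, there is at most one rigid map $V\to U$ over $f$.
\item[(R2)] For $f:Y\to X$ and $U\in\HRR(X)$, there is a rigid hypercovering $f^*U$ of $Y$ with a rigid map $f^*U\to U$ over $f$.
\item[(R3)] Any two objects of $\HRR(X)$ have a product in $\HRR(X)$.
\end{enumerate}
The first holds because a map from a connected scheme to a separated \'etale scheme over a base is determined by its value at one geometric point. The other two are the rigid pullback and the rigid product. In each degree one forms the ordinary pullback or product and takes, for each marked point, the component containing it.

By (R1) and (R3), $\HRR(X)$ is a cofiltered preordered class. The pro-space $\Et X$ is the diagram $U\mapsto\pi_0U$, and
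$$\hEt X=\lim_{U\in\HRR(X)}\widehat{\pi_0U}.$$
For $f:Y\to X$, the map $\hEt f$ is characterized by its compatibility with $\widehat{\pi_0V}\to\widehat{\pi_0U}$ for all rigid maps $V\to U$ over $f$.

For $V\in\HRR(Y)$, sending a component to the image of its marked point in $Y$ defines a map
\begin{equation}\label{label}
e:\pi_0V_n\cong m(V_n)\longrightarrow Y(\Omega).
\end{equation}
It is natural for rigid maps over arbitrary morphisms of schemes. Consequently, a map $t:Y(\Omega)\to\Gamma$ to a finite set induces continuous maps
$$t_n:(\hEt Y)_n\longrightarrow\widehat{\pi_0V_n}\stackrel{\widehat{te}}{\longrightarrow}\Gamma,$$
which do not depend on $V$ and are natural in the triple $(Y,\Gamma,t)$.

\subsection{Finite Galois coverings}
Let $\Gamma$ be a finite group and let $f:Y\to X$ be a finite \'etale $\Gamma$-torsor, with $\Gamma$ acting on the left. Call $V\in\HRR(Y)$ \emph{invariant} if for each $\gamma\in\Gamma$ there is a rigid map $V\to V$ over $\gamma:Y\to Y$. By (R1), these maps define an action of $\Gamma$ on $V$, and every morphism between invariant objects is equivariant.

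\begin{lemma}\label{invariant}
{\rm 1.} Every $W\in\HRR(Y)$ has an invariant refinement.\\
{\rm 2.} If $V$ is invariant, then $V/\Gamma$ is a rigid hypercovering of $X$, the projection $V\to V/\Gamma$ is a rigid map over $f$, and $\pi_0(V/\Gamma)=(\pi_0V)/\Gamma$.\\
{\rm 3.} Every $U\in\HRR(X)$ is refined by $V/\Gamma$ for some invariant $V$.
\end{lemma}
\begin{proof}
1. Let $\gamma W$ denote $W$, with the same marked points, regarded over $Y$ by means of $W\to Y\stackrel{\gamma}{\to}Y$. This defines an action of $\Gamma$ on the category $\HRR(Y)$. The product $V=\prod_{\gamma\in\Gamma}\gamma W$ exists in $\HRR(Y)$ by (R3), and it refines $W$. Each $\gamma$ permutes the factors, so there is an isomorphism $\gamma V\to V$. Such a morphism is a rigid map $V\to V$ over $\gamma$.

2. The map $e$ of (\ref{label}) is equivariant and $\Gamma$ acts freely on $Y(\Omega)$. Hence $\Gamma$ permutes the components of $V_n$ freely. Choosing one component in each orbit, we write $V_n=\Gamma\times V'_n$ with $V'_n$ open and closed. So the quotient $U_n=V_n/\Gamma\cong V'_n$ exists, $V_n\to U_n$ is a $\Gamma$-torsor, and $\pi_0U_n=(\pi_0V_n)/\Gamma$. By the universal property of quotients, the $U_n$ form a simplicial $X$-scheme $U$. We mark the images of the marked points of $V$. They are preserved by the degeneracies, and $m(U_n)=m(V_n)/\Gamma$.

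The map $V_n\to U_n\times_XY$ is a morphism of $\Gamma$-torsors over $U_n$, hence an isomorphism. Base change commutes with finite limits, so $M_nV=M_nU\times_XY$, and $M_nV\to M_nU$ is a finite \'etale $\Gamma$-torsor. Now $U_n\to M_nU$ is the composite
$$U_n\cong V'_n\subset V_n\longrightarrow M_nV\longrightarrow M_nU$$
of separated \'etale maps, which proves (a) of Definition \ref{rigid}. Condition (b) follows by passing to $\Gamma$-orbits in the equivariant bijections
$$M_nV(\Omega)\longleftarrow m(V_n)\longrightarrow\pi_0V_n.$$

3. By (R2) and part 1, there is a rigid map $u:V\to U$ over $f$ with $V$ invariant. For $\gamma\in\Gamma$, the map $u\gamma$ is rigid over $f\gamma=f$, so $u\gamma=u$ by (R1). Thus $u$ factors through a map $V/\Gamma\to U$ over $X$, and this map preserves marked points.
\end{proof}

\begin{prop}\label{finite}
For every equivariant map $t:Y(\Omega)\to\Gamma$ and every $n\geq0$,
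$$(\hEt f,t_n):(\hEt Y)_n\longrightarrow(\hEt X)_n\times\Gamma$$
is a $\Gamma$-equivariant homeomorphism.
\end{prop}
\begin{proof}
By Lemma \ref{invariant}, the invariant $V$ form a cofiltered system which is cofinal in $\HRR(Y)$, and $V\mapsto V/\Gamma$ is cofinal in $\HRR(X)$. Therefore
$$\hEt Y=\lim_V\widehat{\pi_0V},\qquad\hEt X=\lim_V\widehat{(\pi_0V)/\Gamma},$$
with $V$ invariant. The map $\hEt f$ is induced by the projections, and the action on $\hEt Y$ by the actions on the $V$. Since $te:\pi_0V_n\to\Gamma$ is equivariant, the map
$$(\pr,te):\pi_0V_n\longrightarrow\big((\pi_0V_n)/\Gamma\big)\times\Gamma$$
is an equivariant bijection. It is natural in $V$. Complete it, using (\ref{completion}), and take the limit over $V$.
\end{proof}

\subsection{The absolute Galois group}
We return to a locally noetherian $k$-scheme $X$. For a finite Galois extension $L/k$ in $\ok$, put $G_L=\Gal(L/k)$. Then $X_L\to X$ is a $G_L$-torsor, and $G_k=\lim_LG_L$.

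\begin{proof}[Proof of Theorem \ref{mainintro}]
For each $x\in X(\Omega)$, extend the embedding $k\to\Omega$ given by $x$ to $\ok$. This determines compatible lifts $x_L\in X_L(\Omega)$ of $x$. Every geometric point of $X_L$ is uniquely of the form $\gamma x_L$ with $\gamma\in G_L$ and $x\in X(\Omega)$. So
$$t_L:X_L(\Omega)\longrightarrow G_L,\qquad t_L(\gamma x_L)=\gamma,$$
defines equivariant maps which commute with the transition maps for $L\subset L'$. Proposition \ref{finite} gives equivariant homeomorphisms
$$(\hEt X_L)_n\cong(\hEt X)_n\times G_L$$
over $(\hEt X)_n$. By the naturality of $t\mapsto t_n$, they too commute with the transition maps. In the limit we obtain $G_k$-equivariant homeomorphisms
\begin{equation}\label{product}
(\chEt\oX)_n\cong(\hEt X)_n\times G_k,
\end{equation}
under which $q$ is the first projection. By Proposition \ref{orbits}, $\varphi$ is a simplicial homotopy equivalence over $\hEt X$. By Lemma \ref{homotopy}, it is a weak equivalence.
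\end{proof}

\subsection{A remark on the scope of the argument}
The proof applies without change when $\ok$ is replaced by any Galois extension of $k$. It also shows, by (\ref{product}), that $G_k$ acts freely on $\chEt\oX$ and that $\hEt X$ is the ordinary orbit space.

For a variety $X$ there is in addition a weak equivalence $\hEt\oX\to\chEt\oX$, which explains the notation \cite[Lemma 3.3]{quick}. That comparison depends on the behaviour of \'etale coverings and cohomology in limits of schemes, and the results of \cite{hhw} are stated for $\oX$ itself. It is not part of \cite[Theorem 1.1]{quick}, and we have neither used nor reproved it.

\end{document}
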